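# A Short Proof of the Strong Conjecture about $F$-Irregular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $F$-degree of a vertex counts the copies of a graph $F$ that pass through it, and a graph is $F$-irregular when no $F$-degree is repeated. Dovzhenok and Filuta showed that every connected graph $F$ with at least three vertices admits infinitely many $F$-irregular graphs, using three constructions for three classes of graphs $F$. We give a short, self-contained proof with one construction and no division into classes. Our graph is a power of a path with one vertex added and one edge deleted.

# 1. Introduction

## 1.1. The Strong Conjecture and Earlier Work

Let $F$ and $G$ be graphs. A *copy* of $F$ in $G$ is a subgraph of $G$, not necessarily induced, that is isomorphic to $F$. The *$F$-degree* of a vertex is the number of copies containing it, and $G$ is *$F$-irregular* if different vertices always have different $F$-degrees. These notions are due to Chartrand, Holbert, Oellermann and Swart [1], who proposed the following.

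**Conjecture 1** (Chartrand et al., 1987). *If $F$ is connected and has at least three vertices, then some graph with more than one vertex is $F$-irregular.*

Dovzhenok, Filuta and Chuhai [2] asked for more.

**Conjecture 2** (The Strong Conjecture; Dovzhenok et al., 2024). *If $F$ is connected and has at least three vertices, then infinitely many graphs are $F$-irregular.*

Conjecture 2 was confirmed for 2-connected graphs of minimum degree 2 in [2], and for graphs of diameter 2 in [3]. The results closest to ours are these:

- Dovzhenok and Filuta [4] proved Conjecture 2 in full, in work dating from 2024. They treat complete graphs, graphs with a pendant vertex, and all remaining graphs separately, using eighteen lemmas in total.
- Schreib [5] independently proved it for noncomplete $F$. He deletes an edge from a threshold graph and, when $F$ has minimum degree at least 2, attaches an incidence gadget. For complete $F$ he quotes the existence theorem of [1], whose original proof has a gap, as Dovzhenok [6] observed.
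- Dovzhenok [7] carried the constructions of [4] over to disconnected $F$. Zhang [8] studied the problem with the extra requirement that $G$ be regular.

## 1.2. Contribution and Sources of Ideas

We handle all $F$ at once. We start from a graph with a mirror symmetry, in which the $F$-degrees fall in large steps from the centre to the two ends. We then delete one edge on the right. This separates each vertex from its mirror image, and the change is too small to close the steps. One extra vertex keeps the centre in first place.

The starting graph is taken from [4], where it is used only for complete $F$ and its symmetry is broken by exact formulas and a divisibility argument. Comparing vertices by neighbourhood inclusion and by orders of magnitude is common to [4] and [5], and the deletion of a single edge appears in [5].

The new step is Lemma 2.3, which shows that the deletion breaks every mirror tie, whatever $F$ is. Its proof reflects only one part of a copy of $F$. This device is the cluster flip of Swendsen and Wang [9] and Wolff [10]; see Cohen-Alloro and Peled [11] for its use with Lipschitz functions on graphs. No result of any cited paper is assumed.

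## 1.3. Notation and Counting Rules

Graphs are finite and simple, and $(u,v)$ is the edge joining $u$ and $v$. We fix a connected graph $F$ of order $n\ge 3$ and minimum degree $t$, so that $1\le t\le n-1$. "Copy" always means a copy of $F$. The parameter $l>n$ is an integer, and every graph we construct has at most $2l+2$ vertices. Constants in $O(\cdot)$, and the meaning of "sufficiently large $l$", depend on $F$ alone.

We use three elementary rules.

**(R1)** *Any $j$ given vertices lie together in $O(l^{n-j})$ copies.*

Indeed, there are at most $(2l+2)^{n-j}$ ways to choose the other vertices, and at most $n!$ copies on each vertex set. If $j>n$, there are no such copies.

**(R2)** *In a clique of order $m\ge n$, any given path on $j\le3$ vertices lies in at least $\binom{m-j}{n-j}$ copies.*

Indeed, $F$ contains a path on three vertices, so every $n$-subset of the clique that includes the given path carries a copy through it.

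**(R3)** *Let $u,v,z$ be distinct vertices. Suppose that every neighbour of $u$ other than $v$ is adjacent to $v$, and that $z$ is adjacent to $v$ but not to $u$. Then the $F$-degree of $v$ exceeds that of $u$ by at least the number of copies that contain $(v,z)$ and avoid $u$.*

Indeed, copies containing both $u$ and $v$ count equally for both. Replacing $u$ by $v$ maps the copies containing $u$ but not $v$ injectively to copies containing $v$ but not $u$, and no image contains $(v,z)$.

The four lemmas of Section 2 are proved in the Appendix.

# 2. Proof of the Strong Conjecture

## 2.1. The graph $A_{2l+1}$

The graph $A_{2l+1}$ has vertices $-l,\dots,-1,0,1,\dots,l$, and distinct vertices $x,y$ are adjacent when $|x-y|\le l$. Thus any $l+1$ consecutive vertices form a clique. Write $a_x$ for the $F$-degree of $x$ in $A_{2l+1}$.

**Lemma 2.1.** *For $1\le i\le l-1$ we have $a_i-a_{i+1}\ge\binom{l-1}{n-2}$.*

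## 2.2. The graph $B_{2l+2}$

The graph $B_{2l+2}$ is obtained from $A_{2l+1}$ by adding a vertex $w$ adjacent to
$$0,\ \pm2,\ \pm3,\ \dots,\ \pm t .$$
When $t=1$, the only neighbour of $w$ is $0$. Note that $w$ is never adjacent to $\pm1$. Write $b_x$ for the $F$-degree of $x$ in $B_{2l+2}$.

**Lemma 2.2.** *For $1\le i\le l$ we have $b_{-i}=b_i=a_i+O(l^{n-3})$. Moreover, $b_w=O(l^{n-2})$.*

Let $c_x$ be the number of copies in $B_{2l+2}$ that contain both the edge $(0,l)$ and the vertex $x$.

**Lemma 2.3.** *If $l$ is sufficiently large, then $c_i>c_{-i}$ for all $1\le i\le l$.*

## 2.3. The graph $G_{2l+2}$

The graph $G_{2l+2}$ is obtained from $B_{2l+2}$ by deleting the edge $(0,l)$. The $F$-degree of $x$ in $G_{2l+2}$ is therefore
$$g_x=b_x-c_x .$$

**Lemma 2.4.** *If $l$ is sufficiently large, then $g_0>g_{-1}$ and $g_l>g_w>0$.*

## 2.4. The Mirror Theorem

**Mirror Theorem.** *Let $F$ be a connected graph of order $n\ge3$. For every sufficiently large $l$, the $F$-degrees in $G_{2l+2}$ satisfy*
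$$g_0>g_{-1}>g_1>g_{-2}>g_2>\dots>g_{-l}>g_l>g_w .$$
*In particular, infinitely many graphs are $F$-irregular.*

**Proof of the Mirror Theorem.** The first and last inequalities are given by Lemma 2.4. For $1\le i\le l$, Lemmas 2.2 and 2.3 give
$$g_{-i}-g_i=c_i-c_{-i}>0 .$$

Now let $1\le i\le l-1$. Every copy counted by $c_i$ contains the three vertices $0,i,l$, so $c_i=O(l^{n-3})$ by (R1). Since $g_{-(i+1)}\le b_{-(i+1)}=b_{i+1}$, Lemmas 2.1 and 2.2 give
$$g_i-g_{-(i+1)}\ \ge\ b_i-b_{i+1}-c_i\ \ge\ \binom{l-1}{n-2}-O(l^{n-3}).$$
The binomial coefficient grows like $l^{n-2}$, so the right side is positive for sufficiently large $l$.

This proves the whole chain. Hence $G_{2l+2}$ is $F$-irregular, and different values of $l$ give graphs of different orders. □

For example, take $F=K_3$ and $l=5$. In the order of the theorem, the $F$-degrees are
$$28,\ 26,\ 25,\ 24,\ 23,\ 18,\ 17,\ 14,\ 13,\ 10,\ 6,\ 3 .$$

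# 3. Conclusion

The Mirror Theorem proves Conjecture 2, and with it Conjecture 1. The same argument also gives the following.

- The graphs $G_{2l+2}$ are connected, and they depend on $F$ only through its minimum degree.
- All $F$-degrees in $G_{2l+2}$ are positive, so adding an isolated vertex preserves $F$-irregularity. Thus $F$-irregular graphs exist in every sufficiently large order.
- The Mirror Theorem uses the connectedness of $F$ only to know that $t\ge1$ and that $F$ contains a path on three vertices. It therefore also covers the disconnected graphs with these two properties, which were first treated in [7].

# Appendix

**Proof of Lemma 2.1.** The closed neighbourhoods of $i+1$ and $i$ are $\{i+1-l,\dots,l\}$ and $\{i-l,\dots,l\}$. So (R3) applies with $u=i+1$, $v=i$, $z=i-l$. The clique $\{i-l,\dots,i\}$ avoids $i+1$, and by (R2) it contains at least $\binom{l-1}{n-2}$ copies through the edge $(i,i-l)$. □

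**Proof of Lemma 2.2.** The map $x\mapsto-x$, with $w$ fixed, is an automorphism of $B_{2l+2}$, so $b_{-i}=b_i$.

The difference $b_i-a_i$ counts the copies containing both $i$ and $w$. Each of them contains a neighbour $y\ne i$ of $w$: for $t=1$ this is $y=0$, and for $t\ge2$ the vertex $w$ has at least two neighbours in the copy. There are at most $2t-1$ choices for $y$, so (R1) applied to $i,w,y$ gives $b_i-a_i=O(l^{n-3})$.

Likewise, every copy through $w$ contains one of its $2t-1$ neighbours, so $b_w=O(l^{n-2})$. □

**Proof of Lemma 2.3.** Every copy through $(0,l)$ contains $l$, and those inside the clique $\{0,\dots,l\}$ avoid $-l$. Hence $c_l>c_{-l}$. From now on, let $1\le i\le l-1$.

**1) Discarding a few copies.** Call a copy *plain* if it avoids $w$ and its vertices have pairwise distinct absolute values. A copy counted by $c_{-i}$ contains $0,l,-i$. If it is not plain, it also contains one of $w,-l,i$, or else a pair $y,-y$ with $0<y<l$ and $y\neq i$. By (R1), the number of non-plain copies counted by $c_{-i}$ is
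$$O(l^{n-4})+l\cdot O(l^{n-5})=O(l^{n-4}).$$

**2) Reflecting the plain copies.** Call an edge $(x,y)$ of $A_{2l+1}$ *rigid* if $|x|+|y|>l$. Its ends are both positive or both negative, since otherwise $|x-y|=|x|+|y|>l$.

Let $L$ be a plain copy counted by $c_{-i}$. Let $C$ consist of $-i$ and all vertices reachable from it along rigid edges of $L$. All vertices of $C$ are negative. Form $L^*$ from $L$ by replacing each $x\in C$ with $-x$.

The vertices remain distinct because $L$ is plain. An edge $(x,y)$ of $L$ with both ends or neither end in $C$ keeps its length $|x-y|$. An edge with exactly one end in $C$ is not rigid, so its new length is at most $|x|+|y|\le l$. Hence $L^*$ is a copy in $A_{2l+1}$. It contains $i$, and it contains $(0,l)$ because $0,l\notin C$. So $L^*$ is counted by $c_i$.

Rigidity depends only on absolute values. Therefore $-C$ is exactly the set of vertices reachable from $i$ along rigid edges of $L^*$. Thus $L^*$ determines $L$, and the map $L\mapsto L^*$ is injective.

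**3) Counting copies that are missed.** Since $L$ is plain and contains $l$, it avoids $-l$, and so $l\notin -C$. The edge $(i,l)$ is rigid, so it cannot belong to $L^*$. On the other hand, by (R2) the clique $\{0,\dots,l\}$ contains at least $\binom{l-2}{n-3}$ copies through the path $0,l,i$. All of them are counted by $c_i$, and none has the form $L^*$. Together with 1) and 2), this gives
$$c_i-c_{-i}\ \ge\ \binom{l-2}{n-3}-O(l^{n-4}),$$
which is positive for sufficiently large $l$. □

**Proof of Lemma 2.4.** In $G_{2l+2}$, the closed neighbourhood of $-1$ is $\{-l,\dots,l-1\}$, and that of $0$ is the same set together with $w$. So (R3) applies with $u=-1$, $v=0$, $z=w$.

Place a vertex of $F$ of degree $t$ at $w$, its neighbours at the $t$ vertices $0,2,3,\dots,t$, and the remaining vertices of $F$ at $t+1,\dots,n-1$. Since $\{0,2,3,\dots,n-1\}$ is a clique, this gives a copy that contains $(0,w)$ and avoids $-1$. Hence $g_0>g_{-1}$ and $g_w>0$.

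Finally, (R2) applied to the clique $\{1,\dots,l\}$ gives $g_l\ge\binom{l-1}{n-1}$, while $g_w\le b_w=O(l^{n-2})$ by Lemma 2.2. Hence $g_l>g_w$ for sufficiently large $l$. □
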